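\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Harnack's problem on real abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We show that Harnack's problem has the same asymptotic answer on every
real abelian variety of dimension $n$ as on $\bp^n$. For any ample $L$,
the largest $i$-th Betti number of the real part of a non-singular
divisor in $|mL|$ is $(\zeta_{i,n}L^n+o(1))m^n$, where $\zeta_{i,n}$ is
Bihan's constant for $\bp^n$. Thus $\zeta_{i,n}$ is the supremum of the
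Betti numbers per unit of degree of periodic hypersurfaces.

We also find a restriction on periodic hypersurfaces which does not exist
for curves. If $n\ge 3$, the Smith--Thom deficiency in the natural tower
of real unramified coverings of any non-singular ample divisor grows
linearly with the degree of the covering. The same holds for all
subvarieties with ample normal bundle, except curves in abelian surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIntro}

For real K3 surfaces, and for real curves which are their branch loci,
the period map reduces topological questions to arithmetic of lattices.
The classification of real curves in $|-2K_{\mathbb F_m}|$ by Nikulin and
Saito \cite{NS} is an example. For hypersurfaces of large degree there is
no such reduction, and even the oldest question of the subject is open.
This is {\it Harnack's problem}: how large can the number of connected
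components, or any other Betti number, of the real part be?

All homology below has coefficients $\bz/2\bz$. We write $b_i$ for Betti
numbers and $b_\ast$ for their sum. The Smith--Thom inequality says that
$b_\ast(X(\br))\le b_\ast(X(\bc))$, and $X$ is called {\it maximal} in the
case of equality (see \cite{DK}).

Bihan \cite{Bihan} proved that the limits
$$
\zeta_{i,n}=\lim_{d\to\infty}\ \max_H\ \frac{b_i(H(\br))}{d^n}
$$
exist, where $H$ runs through real non-singular hypersurfaces of degree
$d$ in $\bp^n$. They are unknown for $n\ge 3$. For instance, Brugall\'e's
paper \cite{Brugalle} gives $3/8\le\zeta_{0,3}\le 5/12$ and
$3/4\le\zeta_{1,3}\le 5/6$. The Smith--Thom inequality is asymptotically
sharp for hypersurfaces in $\bp^n$ (Itenberg and Viro \cite{IV}), in toric
varieties (Bertrand \cite{Bertrand}) and in surfaces (Gayet and
Welschinger \cite{GW}). For an arbitrary ambient variety, Ancona
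\cite{Ancona} constructed hypersurfaces whose Betti numbers have the
largest possible order of growth.

Here we study Harnack's problem on abelian varieties, and we obtain two
results.

Firstly (see Sect. \ref{secHarnack}), we prove that
\begin{equation}
\lim_{m\to\infty}\ \max_{X\in|mL|}\ \frac{b_i(X(\br))}{m^nL^n}=\zeta_{i,n}
\label{introHarnack}
\end{equation}
for every real abelian variety $A$ of dimension $n$ and every real ample
line bundle $L$ on it. So the answer does not depend on the moduli of $A$,
on the type of the polarization, or on the number of components of
$A(\br)$.

The inequality $\ge$ in \eqref{introHarnack} comes from a local
construction which combines Viro's patchworking \cite{Viro} with Okounkov
bodies \cite{LM}, \cite{KK}. The main point is the inequality $\le$. It
says that {\it any} construction on $A$ can be reproduced in $\bp^n$ with
no asymptotic loss. We prove it by truncating theta series. This proof
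also shows that $\zeta_{i,n}$ is the supremum of $\beta_i(X)/X^n$, where
$\beta_i(X)$ is the Betti number per period of the periodic hypersurface
which covers $X(\br)$ (see Sect. \ref{secPeriodic}). In particular, a
single divisor on a single abelian variety gives a lower bound for
$\zeta_{i,n}$.

Secondly (see Sect. \ref{secGauss}), we ask whether a periodic hypersurface
can reach the Smith--Thom bound. The bound reads
$\sum_i\beta_i(X)\le X^n$, and it is reached by some curves in abelian
surfaces. We prove that
\begin{equation}
\sum_i\beta_i(X)\le X^n-2\qquad\text{if } n\ge 3.
\label{introGauss}
\end{equation}
There is a similar inequality in any codimension. It follows that a
non-singular ample divisor in an abelian variety of dimension at least
three is never asymptotically maximal along its tower of real unramified
coverings. At the same time, the ratio $\sum_i\beta_i(X)/X^n$ comes
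arbitrarily close to $1$.

The reason for \eqref{introGauss} is that the Gauss map of $X$ always has
non-real points over real points. The closest earlier result is the theorem
of Brugall\'e, Mikhalkin, Risler and Shaw \cite{BMRS}, which says that the
simple Harnack curves of \cite{Mikhalkin} have no non-singular toric
analogues of higher dimension except hyperplanes. As in \cite{BMRS}, our
first step is a theorem of Kummer and Shamovich \cite{KS}. After this step
the proof in \cite{BMRS} rests on the toric boundary. An abelian variety
has no boundary, and we use the trace of a holomorphic $2$-form instead.

We do not determine the constants $\zeta_{i,n}$, and we do not improve the
numerical bounds quoted above. We also do not know whether
\eqref{introHarnack} holds for every ambient variety with a real point.

\section{Periodic Betti numbers of real subvarieties of abelian varieties}
\label{secPeriodic}

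A real abelian variety is an abelian variety over $\br$; in particular,
its origin is real. Non-singular means non-singular over $\bc$. Throughout,
$A$ is a real abelian variety of dimension $n\ge 2$.

\subsection{Reduction to periodic submanifolds of $(\br^\ast)^n$}
\label{subsecUnif}

Write $A(\bc)=V/\Lambda$. The real structure lifts to an anti-linear
involution $v\mapsto\bar v$ of $V$ which preserves $\Lambda$. The sublattice
$$
\Lambda_-=\{\lambda\in\Lambda\ |\ \bar\lambda=-\lambda\}
$$
is primitive of rank $n$. Its basis $\lambda_1,\dots,\lambda_n$ is a basis
of $V$ over $\bc$. For $v=\sum v_j\lambda_j$ put
$z_j=\exp(2\pi\sqrt{-1}\,v_j)$. This identifies $V/\Lambda_-$ with
$(\bc^\ast)^n$, and the real structure becomes the usual conjugation.

Let $\Gamma\cong\bz^n$ be the image of $\Lambda$ in $(\bc^\ast)^n$. Since
$\lambda-\bar\lambda\in\Lambda_-$ for all $\lambda\in\Lambda$, we have
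$\Gamma\subset(\br^\ast)^n$. The map
$z\mapsto(\log|z_1|,\dots,\log|z_n|)$ sends $\Gamma$ isomorphically onto a
lattice in $\br^n$. In particular, $\bar z=\gamma z$ with $\gamma\in\Gamma$
implies $\gamma=1$. Therefore
$$
A(\bc)=(\bc^\ast)^n/\Gamma,\qquad A(\br)=(\br^\ast)^n/\Gamma .
$$

For $k\ge 1$, let $\Gamma^k\subset\Gamma$ be the subgroup of $k$-th powers,
and let $A_k=(\bc^\ast)^n/\Gamma^k$. The real isogeny $p_k:A_k\to A$ has
degree $k^n$, and all points over a real point are real. For a real
non-singular subvariety $X\subset A$ we put
$$
X_k=p_k^{-1}(X),
$$
and we denote by $M\subset(\br^\ast)^n$ the pre-image of $X(\br)$. Thus $M$
is a $\Gamma$-invariant submanifold, and $X_k(\br)=M/\Gamma^k$.

\subsection{Betti numbers per period}\label{subsecBeta}

Choose $u=(u_1,\dots,u_n):(\br^\ast)^n\to\br^n$, affine in the
$\log|z_j|$, so that $\Gamma$ acts on the target as the group $\bz^n$ of
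translations. By Sard's theorem we can choose the constant terms of $u$
so that $M$ is transversal to all walls $u_j=c$, $c\in\bz$, and to all their
intersections. We fix a $\Gamma$-invariant triangulation of $M$ in which
the walls cut out subcomplexes. Put
$$
Q(k)=u^{-1}([0,k]^n),\qquad M(k)=M\cap Q(k).
$$
Both sets are compact manifolds with corners. The boundary $\partial M(k)$
consists of $O(k^{n-1})$ simplices, so
\begin{equation}
b_\ast(\partial M(k))=O(k^{n-1}).
\label{boundary}
\end{equation}

The next lemma is a standard fact about periodic complexes.

\begin{lemma}\label{lemBeta}
There are numbers $\beta_i(X)\ge 0$ such that both $b_i(M(k))$ and
$b_i(X_k(\br))$ are equal to $\beta_i(X)k^n+O(k^{n-1})$.
\end{lemma}

\begin{proof}
Let $e(k)=\dim H^i_c(M(k)\setminus\partial M(k))$. Removing a relatively
closed union of $s$ open simplices changes $\dim H^i_c$ by at most $s$.
Hence $b_i(M(k))$ and $b_i(X_k(\br))$ differ from $e(k)$ by $O(k^{n-1})$.
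Cutting $[0,kl]^n$ into $l^n$ cubes, we get in the same way
$|e(kl)-l^ne(k)|\le Cl^nk^{n-1}$, where $C$ does not depend on $k$ and $l$.
Exchanging $k$ and $l$ gives
$$
\left|\frac{e(k)}{k^n}-\frac{e(l)}{l^n}\right|\le\frac Ck+\frac Cl .
$$
So $e(k)/k^n$ converges, and it differs from its limit by at most $C/k$.
\end{proof}

We call $\beta_i(X)$ the {\it periodic Betti numbers} of $X$, and we put
$\beta_\ast=\sum_i\beta_i$. They depend only on the isotopy class of
$X(\br)$ in $A(\br)$.

\subsection{Comparison with the ordinary Betti numbers}\label{subsecCompare}

For divisors of large degree, the periodic and the ordinary Betti numbers
are close. It is important that the error is uniform in the divisor.

\begin{lemma}\label{lemCompare}
Let $L$ be a real ample line bundle on $A$. There is a constant $C=C(A,L)$
such that
$$
|b_i(X(\br))-\beta_i(X)|\le Cm^{n-1}
$$
for all $i$, all $m\ge 3$ and all real non-singular $X\in|mL|$.
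\end{lemma}

\begin{proof}
Embed $A$ in a real projective space. Take finitely many real hyperplanes
which cut the real points of this space into cells of very small diameter,
and move them slightly into general position. We obtain real non-singular
ample divisors $H_1,\dots,H_s$ on $A$ which meet transversally, and each
component of $A(\br)\setminus\bigcup H_j$ lies in a contractible open
subset of $A(\br)$. They are chosen once and for all.

Since $mL$ is very ample, a small perturbation makes $X$ transversal to all
intersections $H_J=\bigcap_{j\in J}H_j$. It does not change the isotopy
class of $X(\br)$. For $J\ne\emptyset$, the Euler characteristic of
$(X\cap H_J)(\bc)$ is the term of degree $n$ in
$$
\frac{mL}{1+mL}\prod_{j\in J}\frac{H_j}{1+H_j},
$$
so it is $O(m^{n-1})$. The variety $p_k^{-1}(X\cap H_J)$ is a transversal
intersection of ample divisors in $A_k$. By the Lefschetz theorem and
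Poincar\'e duality, its Betti numbers other than the middle one are bounded
in terms of $n$. Its total Betti number is therefore $O(k^nm^{n-1})$. By
the Smith--Thom inequality, the same bound holds for its real part.

Put $W=X(\br)\cap\bigcup H_j$ and $U=X(\br)\setminus W$. The
Mayer--Vietoris sequence gives $b_\ast(p_k^{-1}(W))=O(k^nm^{n-1})$. The
covering $p_k$ is trivial over $U$. Hence
$$
\left|b_i(X_k(\br))-k^n\dim H^i_c(U)\right|\le C'k^nm^{n-1},
$$
where $C'$ depends only on $A$, $L$ and the $H_j$. It remains to compare
$k=1$ with $k\to\infty$.
\end{proof}

\section{Maximal Betti numbers of real non-singular divisors in $|mL|$}
\label{secHarnack}

We treat all non-negative combinations of Betti numbers together. For
$w=(w_0,\dots,w_{n-1})$ with all $w_i\ge 0$, put $b_w=\sum w_ib_i$,
$\beta_w=\sum w_i\beta_i$ and
$$
\zeta_w=\limsup_{d\to\infty}\ \max_H\ \frac{b_w(H(\br))}{d^n},
$$
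where $H\subset\bp^n$ is real and non-singular of degree $d$. For
$b_w=b_i$ this is $\zeta_{i,n}$. We denote by $\Delta\subset\br^n$ the
standard simplex; its volume is $1/n!$.

We will use the following elementary observation twice. Let $K$ be a
compact domain with corners in $\br^n$. Let $f$ be a smooth function near
$K$ such that $0$ is a regular value of $f$ and of its restrictions to all
faces of $K$. Put $N=K\cap\{f=0\}$. The zero set in $K$ of any function
which is sufficiently $C^1$-close to $f$ is diffeomorphic to $N$; we call
it a {\it copy} of $N$. If a closed $(n-1)$-manifold $Z$ contains $s$
disjoint copies of $N$, then
\begin{equation}
b_w(Z)\ge s\,\bigl(b_w(N)-b_w(\partial N)\bigr).
\label{copies}
\end{equation}
Indeed, let $Z_1$ be the union of the copies and $Z_2$ the closure of its
complement. Then \eqref{copies} follows from exactness of
$$
H_i(\partial Z_1)\to H_i(Z_1)\oplus H_i(Z_2)\to H_i(Z).
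$$

\subsection{From a divisor on $A$ to hypersurfaces in $\bp^n$}
\label{subsecTrunc}

Let $X\subset A$ be a real non-singular ample divisor. We first write its
equation on the covering $(\bc^\ast)^n$.

\begin{lemma}\label{lemTheta}
The pre-image of $X$ in $(\bc^\ast)^n$ is the divisor of an everywhere
convergent Laurent series $\theta(z)=\sum_{j\in\bz^n}a_jz^j$ with real
coefficients, such that
\begin{equation}
\theta(\gamma z)=c_\gamma z^{-\phi(\gamma)}\theta(z),\qquad\gamma\in\Gamma .
\label{functional}
\end{equation}
Here $c_\gamma\in\br^\ast$, and $\phi:\Gamma\to\bz^n$ is an injective
homomorphism whose image has index $X^n/n!$.
\end{lemma}

\begin{proof}
Let $E$ be the alternating form on $\Lambda$ given by the class of $X$.
Since $X$ is real, $E(\bar\lambda,\bar\mu)=-E(\lambda,\mu)$. Hence
$\Lambda_-$ is isotropic for $E$.

We now pass from canonical to classical theta functions, as in
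\cite[Sect. 3.2]{BL}. The Hermitian form with imaginary part $E$ is real
and symmetric on $\Lambda_-\otimes\br$. Let $B$ be the $\bc$-bilinear
extension of this restriction to $V$. Multiply the canonical theta function
of $X$ by $\exp(-\pi B(v,v)/2)$. The product transforms under $\Lambda_-$
by a character. After a further multiplication by the exponential of a
linear form, it is $\Lambda_-$-periodic. So it gives a holomorphic function
$\theta$ on $(\bc^\ast)^n$.

Translation by $\lambda\in\Lambda$ multiplies this function by the
exponential of an affine function. This factor is $\Lambda_-$-periodic, so
it is a constant times a monomial. We get \eqref{functional} with
$c_\gamma\in\bc^\ast$. Up to sign, $\phi$ is the map
$\Lambda/\Lambda_-\to\operatorname{Hom}(\Lambda_-,\bz)$ induced by $E$.
Since $\Lambda_-$ is isotropic, the absolute value of its determinant is
that of the Pfaffian of $E$, which is $X^n/n!>0$.

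The function $\theta^\ast(z)=\overline{\theta(\bar z)}$ has the same divisor
as $\theta$. Since $\Gamma$ is real, it satisfies \eqref{functional} with
$\bar c_\gamma$ in place of $c_\gamma$. For the invertible function
$h=\theta^\ast/\theta$, the form $dh/h$ is thus a holomorphic $1$-form on
$A$. It has constant coefficients in the basis $dz_j/z_j$, so $h=cz^l$ with
$l\in\bz^n$. From $hh^\ast=1$ we get $l=0$ and $|c|=1$. After multiplying
$\theta$ by a square root of $c$, we have $\theta^\ast=\theta$. Then all
$a_j$ and $c_\gamma$ are real.
\end{proof}

Consider the real polynomial of degree at most $d$
$$
\theta_d(z)=\sum_{j\in d\Delta\cap\bz^n}a_jz^j .
$$
Equation \eqref{functional} means that
$a_j\gamma^j=c_\gamma a_{j+\phi(\gamma)}$. Therefore
\begin{equation}
c_\gamma^{-1}z^{\phi(\gamma)}\theta_d(\gamma z)
=\sum_{j\in(d\Delta+\phi(\gamma))\cap\bz^n}a_jz^j .
\label{shift}
\end{equation}
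So, up to a monomial factor, every translate of $\theta_d$ is another partial
sum of the same series.

Fix $k$. The series $\theta$ and its derivatives converge absolutely and
uniformly on the compact set $Q(k)$. Hence there is an $R$ with the following
property: any partial sum which includes all terms with $|j|\le R$ cuts out
a copy of $M(k)$ in $Q(k)$. The number $R$ depends on $X$ and $k$, but not
on $d$. By \eqref{shift}, $\theta_d$ cuts out a copy of $M(k)$ in
$\gamma Q(k)$ whenever the ball of radius $R$ around $-\phi(\gamma)$ lies in
$d\Delta$.

The sets $\gamma Q(k)$ with $\gamma\in\Gamma^{k+1}$ are disjoint. The lattice
$\phi(\Gamma^{k+1})$ has covolume $(k+1)^nX^n/n!$, and
$\vol(d\Delta)=d^n/n!$. So, as $d\to\infty$, we obtain
$$
\frac{d^n}{(k+1)^nX^n}\,(1+o(1))
$$
disjoint copies of $M(k)$. They persist when $\theta_d$ is perturbed
slightly to the equation of a real non-singular hypersurface of degree $d$
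in $\bp^n$. By \eqref{copies}, \eqref{boundary} and Lemma \ref{lemBeta},
$$
\zeta_w\ge\frac{\beta_w(X)k^n-O(k^{n-1})}{(k+1)^nX^n}.
$$
Letting $k\to\infty$, we arrive at

\begin{proposition}\label{propUpper}
Every real non-singular ample divisor $X$ on a real abelian variety of
dimension $n$ satisfies $\beta_w(X)\le\zeta_w\,X^n$.
\end{proposition}

\subsection{From a hypersurface in $\bp^n$ to divisors on $A$}
\label{subsecPack}

\begin{proposition}\label{propLower}
For every real ample line bundle $L$ on $A$,
$$
\liminf_{m\to\infty}\ \max_{X\in|mL|}\ \frac{b_w(X(\br))}{m^nL^n}\ge\zeta_w,
$$
where $X$ is real and non-singular.
\end{proposition}

\begin{proof}
{\it Step 1. One block.} Let $H\subset\bp^n$ be real and non-singular of
degree $d$. Choose an affine chart whose hyperplane at infinity is transversal
to $H$, and a large closed ball $K$ in it. Put $N=H(\br)\cap K$. The
complement of $N$ in $H(\br)$ is a tubular neighbourhood of the real part of
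the section at infinity, and $\partial N$ is a double covering of that real
part. By the Smith--Thom inequality and the Mayer--Vietoris sequence,
\begin{equation}
b_w(N)-b_w(\partial N)\ge b_w(H(\br))-Cd^{n-1},
\label{block}
\end{equation}
where $C$ depends only on $n$ and $w$. After a translation, $K$ lies in the
open positive orthant. Let $f$ be the affine equation of $H$.

{\it Step 2. Many blocks in one polynomial.} This is a simple case of Viro's
construction. Put $D=d+n+1$. The hyperplanes $x_a\in D\bz$ and
$x_a-x_b\in D\bz$ divide $\br^n$ into simplices. Each of them is the image of
$D\Delta$ under an affine automorphism of $\bz^n$. They are exactly the
domains of linearity of the convex function
$$
\nu(x)=\sum_a q(x_a/D)+\sum_{a<b}q((x_a-x_b)/D),
$$
where $q$ interpolates $s\mapsto s^2$ linearly between the integers.

The interior lattice points of $D\Delta$ are the lattice points of
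$(1,\dots,1)+d\Delta$. So, for every simplex $\sigma$, multiplication by a
monomial and an invertible monomial change of variables turn $f$ into a
Laurent polynomial $f_\sigma=\sum a_{\sigma,j}t^j$ whose exponents lie in the
interior of $\sigma$. Its zero set in the positive orthant contains a copy
of $N$.

For a finite set $\Sigma$ of simplices and $\eta>0$, put
$$
F(t)=\sum_{\sigma\in\Sigma}\sum_j a_{\sigma,j}\,\eta^{\nu(j)}t^j .
$$
Suppose that $\nu(x)=\alpha\cdot x+\alpha_0$ on $\sigma\in\Sigma$. Outside
$\sigma$, the function $\nu$ is strictly larger than this affine function.
Therefore
$$
\eta^{-\alpha_0}F(\eta^{-\alpha_1}t_1,\dots,\eta^{-\alpha_n}t_n)\to f_\sigma(t)
\qquad\text{as }\eta\to 0.
$$
Different simplices have different slopes $\alpha$, so the corresponding
rescaled compact sets are disjoint for small $\eta$. For such $\eta$, the
zero set of $F$ contains $|\Sigma|$ disjoint copies of $N$.

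{\it Step 3. Passing to sections of $mL$.} Take real algebraic local
coordinates $t_1,\dots,t_n$ at the origin of $A$ and a real local
trivialization of $L$. Let $S_m\subset\bz_{\ge0}^n$ be the set of the
lexicographically smallest exponents in the Taylor series of non-zero
sections of $mL$. By Gaussian elimination, real sections give the same set
as complex ones.

We use two facts about Okounkov bodies. The semigroup
$\{(j,m)\ |\ j\in S_m\}$ generates the group $\bz^{n+1}$, and the closed
convex hull $P$ of $\bigcup_m S_m/m$ is a convex body of volume $L^n/n!$
(\cite{LM}, Lemma 2.2 and Theorem 2.3). For every convex body $P'$ in the
interior of $P$, we have $mP'\cap\bz^n\subset S_m$ for all large $m$
(\cite{KK}, Theorem 1.6).

Fix such a $P'$ and a large $m$. Let $\Sigma$ consist of all simplices of
Step 2 which lie in $mP'$. Then
$$
|\Sigma|=n!\,\vol(P')\,(m/D)^n\,(1+o(1))\qquad\text{as }m\to\infty.
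$$
Write the polynomial of Step 2 as $F=\sum F_jt^j$. For each of its exponents
$j$, choose a real section $s_j$ of $mL$ whose Taylor series is $t^j$ plus
lexicographically larger terms.

Let the integer $T$ be larger than all coordinates of these exponents, and put
$\omega=(T^{n-1},\dots,T,1)$. If $j'\in\bz^n_{\ge0}$ is lexicographically
larger than one of these $j$, then $\omega\cdot j'>\omega\cdot j$. So the real
section $s_\varepsilon=\sum F_j\varepsilon^{-\omega\cdot j}s_j$ satisfies
$$
s_\varepsilon(\varepsilon^{\omega_1}t_1,\dots,\varepsilon^{\omega_n}t_n)\to F(t)
\qquad\text{as }\varepsilon\to+0,
$$
uniformly on compact subsets of $\bc^n$. For small $\varepsilon$, its real
zero set contains $|\Sigma|$ disjoint copies of $N$. By Bertini's theorem,
a small real perturbation of $s_\varepsilon$ defines a non-singular divisor,
and the copies persist.

By \eqref{copies} and \eqref{block}, the lower limit in the statement is at
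least
$$
\frac{n!\,\vol(P')}{L^n}\cdot\frac{b_w(H(\br))-Cd^{n-1}}{(d+n+1)^n}.
$$
Let $P'$ exhaust $P$, and then let $H$ run through a sequence which realizes
$\zeta_w$.
\end{proof}

By Lemma \ref{lemCompare} and Proposition \ref{propUpper}, every real
non-singular $X\in|mL|$ with $m\ge3$ satisfies
$$
b_w(X(\br))\le\beta_w(X)+Cm^{n-1}\le\zeta_w\,m^nL^n+Cm^{n-1}.
$$
Proposition \ref{propLower} gives the opposite asymptotic inequality for the
maximum of $b_w$. By Lemma \ref{lemCompare}, it gives the same for the maximum
of $\beta_w$. This proves our first main result.

\begin{theorem}\label{theHarnack}
Let $A$ be a real abelian variety of dimension $n\ge2$, let $L$ be a real
ample line bundle on $A$, and let all $w_i\ge0$. Then
$$
\lim_{m\to\infty}\ \max_{X\in|mL|}\ \frac{b_w(X(\br))}{m^nL^n}
\ =\ \sup_{m\ge1,\ X\in|mL|}\ \frac{\beta_w(X)}{X^n}\ =\ \zeta_w ,
$$
where $X$ is real and non-singular. In particular, \eqref{introHarnack} holds
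for all $i$.
\end{theorem}

\section{Real Gauss maps and the Smith--Thom inequality in unramified coverings}
\label{secGauss}

In this section, $X\subset A$ is a real non-singular subvariety of dimension
$r$, where $0<r<n$. We assume that $X(\bc)$ is connected and that the normal
bundle of $X$ is ample. The last condition holds for ample divisors and for
their transversal intersections. It also holds for all non-singular
subvarieties when $A$ is simple over $\bc$ \cite{Hartshorne}.

\subsection{Reduction to real zeros of $1$-forms}\label{subsecMorse}

Let $\bp^{n-1}$ be the space of lines in $H^0(A,\Omega^1_A)$. The conormal
variety
$$
\mathcal N=\{(x,[\xi])\in X\times\bp^{n-1}\ |\ \xi|_{T_xX}=0\}
$$
is non-singular of dimension $n-1$. Its projection
$g:\mathcal N\to\bp^{n-1}$ is the {\it Gauss map}. Ampleness of the normal
bundle means that $g^\ast\mathcal O(1)$ is ample, so $g$ is finite and
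surjective.

The fibre of $g$ over $[\xi]$ is the scheme of zeros of $\xi|_X$. Hence
$$
\deg g=c_r(\Omega^1_X)=|\chi(X(\bc))|>0 .
$$
For a divisor this number is $X^n$. Moreover, $g$ is unramified at $(x,[\xi])$
if and only if a local primitive of $\xi|_X$ has non-degenerate Hessian at
$x$. We denote this Hessian by $\Hess_x\xi$.

The following lemma is a form of the Morse--Novikov inequality \cite{Novikov}.

\begin{lemma}\label{lemMorse}
Let $[\xi]\in\bp^{n-1}(\br)$ be a regular value of the complex map $g$, and
let $\rho$ be the number of real points over it. Then $\beta_\ast(X)\le\rho$.
\end{lemma}

\begin{proof}
We have $\xi=\sum\xi_j\,dz_j/z_j$ with real $\xi_j$. On $(\br^\ast)^n$ this is
the differential of $\ell=\sum\xi_j\log|z_j|$.

The number $\rho$ does not change under a small variation of $\xi$. So, by
Sard's theorem, we can assume that $\ell$ has only non-degenerate critical
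points on $M$ and on all intersections of $M$ with collections of walls. We
can also assume that no such critical point lies on a further wall. Each of
these sets of critical points is $\Gamma$-invariant, and there are finitely
many critical points modulo $\Gamma$.

Thus $\ell$ is a Morse function on the manifold with corners $M(k)$. It has
$\rho k^n$ critical points in the interior and $O(k^{n-1})$ critical points on
the boundary faces. Passing a critical point either attaches one cell or does
not change the homotopy type (see \cite{GM}). Hence
$b_\ast(M(k))\le\rho k^n+O(k^{n-1})$, and Lemma \ref{lemBeta} applies.
\end{proof}

\subsection{Existence of non-real zeros}\label{subsecZeros}

A finite surjective morphism of real varieties is called {\it real fibered} if
the pre-images of real points are real. We need the following result.

\begin{theorem}[Kummer and Shamovich, {\cite[Theorem 2.19]{KS}}]\label{theKS}
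The differential of a real fibered morphism of non-singular real varieties is
an isomorphism at every real point.
\end{theorem}

\begin{proposition}\label{propGauss}
If $n\ge3$, then some real regular value of $g$ has a non-real pre-image.
\end{proposition}

\begin{proof}
Assume the contrary. The finite map $g$ is open in the complex topology. So a
non-real point over a real value would give non-real points over all nearby
values, including real regular ones. Hence $g$ is real fibered. In particular
$X(\br)\ne\emptyset$. By Theorem \ref{theKS}, the form $\Hess_x\xi$ is
non-degenerate for every real point $(x,[\xi])$ of $\mathcal N$.

Let $S^{n-1}$ be the unit sphere in the space of real $1$-forms on $A$. For a
connected component $Z$ of $X(\br)$, put
$$
SZ=\{(x,\xi)\in Z\times S^{n-1}\ |\ \xi|_{T_xZ}=0\}.
$$
This is a bundle over $Z$ with fibre $S^{n-r-1}$. The projection
$SZ\to S^{n-1}$ is a local diffeomorphism of closed manifolds. Since $n\ge3$,
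it maps every component of $SZ$ diffeomorphically onto $S^{n-1}$. There are two
cases.

{\bf Case 1.} $n-r\ge2$. The fibre of $SZ\to Z$ is connected. So
$SZ\cong S^{n-1}$, and $Z$ is simply connected. Each $\xi\in S^{n-1}$ then has
exactly one zero on $Z$. But $\xi|_Z$ is exact, and a function on a closed
manifold of positive dimension has at least two critical points. This is a
contradiction.

{\bf Case 2.} $n-r=1$. Let $S$ be a component of $SZ$. It is simply connected
and covers $Z$. The pull-back to $S$ of a form $\xi_0\in S^{n-1}$ has a
primitive. A maximum point of this primitive has the form $(x,\pm\xi_0)$, and
$\Hess_x\xi_0$ is definite there. The form $\Hess_x\xi$ is non-degenerate and
depends continuously on $(x,\xi)\in S$, so it is definite everywhere on $S$.
Thus {\it the Hessians at all real points of $\mathcal N$ are definite.}

We show that this is impossible by Abel's theorem. Here $\mathcal N=X$. Let
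$y_1,\dots,y_n$ be real linear coordinates on $V$. Take the affine chart of
$\bp^{n-1}$ formed by
$$
\xi_t=dy_n-t_1\,dy_1-\dots-t_{n-1}\,dy_{n-1}.
$$
Fix a real regular value $t$ of $g$. Near each point of $g^{-1}(t)$, the divisor
$X$ is a graph $y_n=f(y_1,\dots,y_{n-1})$, and $g$ is the gradient of $f$. The
Jacobi matrix of the local inverse of $g$ is therefore $(\Hess f)^{-1}$.

The trace of the holomorphic form $dy_1\wedge dy_2$ under the finite map $g$ is
a holomorphic $2$-form on $\bp^{n-1}$ (see \cite{Griffiths}). So it is zero.
Since $n-1\ge2$, we can take its coefficient of $dt_1\wedge dt_2$, and we get
$$
\sum_{x\in g^{-1}(t)}
\det\Bigl(\bigl((\Hess_xf)^{-1}\bigr)_{ab}\Bigr)_{1\le a,b\le2}=0 .
$$
All points $x$ in this sum are real, and all matrices $(\Hess_xf)^{-1}$ are
definite. A principal $2\times2$ minor of a definite matrix is positive,
whether the matrix is positive or negative definite. So the sum is positive.
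This is a contradiction.
\end{proof}

Non-real points over a real point come in conjugate pairs. Hence Proposition
\ref{propGauss} gives a real regular value with $\rho\le|\chi(X(\bc))|-2$. Also
$$
b_\ast(X_k(\bc))\ge|\chi(X_k(\bc))|=k^n|\chi(X(\bc))|.
$$
Together with Lemmas \ref{lemMorse} and \ref{lemBeta}, this proves our second
main result.

\begin{theorem}\label{theDeficiency}
Let $A$ be a real abelian variety of dimension $n\ge3$. Let $X\subset A$ be a
real non-singular subvariety, connected over $\bc$, with $0<\dim X<n$ and with
ample normal bundle. Then
$$
\beta_\ast(X)\le|\chi(X(\bc))|-2 .
$$
The real unramified coverings $X_k\to X$ of degree $k^n$ satisfy
$$
b_\ast(X_k(\bc))-b_\ast(X_k(\br))\ge2k^n-O(k^{n-1}).
$$
In particular, only finitely many $X_k$ can be maximal.
\end{theorem}

\subsection{Application: Sharpness of the Smith--Thom bound for periodic
hypersurfaces}\label{subsecSharp}

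The condition $n\ge3$ is necessary. Let $X$ be the curve of genus $2$ given by
$y^2=f(x)$, where $f$ is a positive polynomial of degree $6$ with simple roots.
Embed $X$ in its Jacobian $A$ using a real point. Then $X^2=2$. The real part
$X(\br)$ is one circle, and it divides $X(\bc)$. So its class in
$\pi_1(A(\bc))=H_1(X(\bc);\bz)$ is zero, and it lifts to $k^2$ circles in
$X_k$. Thus $\beta_\ast(X)=2=X^2$.

For $w=(1,\dots,1)$, the theorem of Itenberg and Viro \cite{IV} says that
$\zeta_w=1$ for every $n$. Combining it with Theorems \ref{theHarnack} and
\ref{theDeficiency}, we get

\begin{theorem}\label{theSharp}
On every real abelian variety of dimension $n\ge2$, the supremum of
$\beta_\ast(X)/X^n$ over real non-singular ample divisors $X$ is equal to $1$.
It is attained on some abelian surfaces. It is not attained on any abelian
variety of dimension $n\ge3$.
\end{theorem}

\subsection{Application: Surfaces in $\bp^3$ and triply periodic surfaces}
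\label{subsecSurfaces}

Let $n=3$, and let $X$ be a real non-singular ample divisor. By the Lefschetz
and Riemann--Roch theorems, $h^{1,1}(X_k)=\frac23k^3X^3+6$. The Comessatti
inequality (see \cite{DK}) says that
$|\chi(X_k(\br))-1|\le h^{1,1}(X_k)-1$. Since $\beta_0(X)=\beta_2(X)$, it gives
$$
|2\beta_0(X)-\beta_1(X)|\le\tfrac23X^3 .
$$
By Theorem \ref{theDeficiency}, we also have $2\beta_0(X)+\beta_1(X)\le X^3-2$.
Adding these inequalities and using Theorem \ref{theHarnack}, we obtain

\begin{theorem}\label{theSurfaces}
Let $A$ be any real abelian threefold. Then
$$
\zeta_{0,3}=\sup_X\frac{\beta_0(X)}{X^3},\qquad
\zeta_{1,3}=\sup_X\frac{\beta_1(X)}{X^3},
$$
where $X$ runs through real non-singular ample divisors on $A$. Each such $X$
satisfies
$$
\beta_0(X)\le\frac5{12}X^3-\frac12,\qquad\beta_1(X)\le\frac56X^3-1 .
$$
\end{theorem}

\begin{remark}
The losses in Theorems \ref{theDeficiency} and \ref{theSurfaces} are additive,
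so they do not improve the classical upper bounds for $\zeta_{0,3}$ and
$\zeta_{1,3}$. By Theorem \ref{theSharp}, the loss in $\beta_\ast$ cannot be
made proportional to $X^n$. By Theorem \ref{theSurfaces}, a loss proportional to
$X^3$ in $\beta_0$, on any one real abelian threefold, is equivalent to
$\zeta_{0,3}<5/12$. We do not know whether there is such a loss.
\end{remark}

\end{document}
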